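# Littlewood–Paley functionals on graphs without doubling: the range $p>2$ and the sharp endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feneuil proved $L^p$ and weak $(1,1)$ bounds for the fractional Littlewood–Paley functionals $g_\beta,\tilde g_\beta$ on a graph. He assumed volume doubling, a heat kernel bound and, for $\tilde g_\beta$ with $p>2$, a Poincaré inequality. We remove all three hypotheses from the $L^p$ theory. In particular, the $L^q$ gradient estimate implies that $\tilde g_\beta$ is bounded on $L^p$ for $2<p<q$. We also determine exactly which weak $(1,1)$ bounds survive: those for $g_\beta$ with $\beta<1/2$ and for $\tilde g_\beta$ with $\beta<0$. All the others fail on a single doubling graph.

## 1. Introduction

Let $\Gamma$ be an infinite, connected, locally finite graph with symmetric weights $\mu_{xy}\ge0$, where $x\sim y$ means $\mu_{xy}>0$. Put $m(x)=\sum_y\mu_{xy}$, $P(x,y)=\mu_{xy}/m(x)$, $\Delta=I-P$ and
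$$\nabla f(x)=\Big(\tfrac12\sum_yP(x,y)|f(y)-f(x)|^2\Big)^{1/2}.$$
For $f\in L^2=L^2(\Gamma,m)$ define
$$g_\beta f=\Big(\sum_{l\ge1}l^{2\beta-1}|\Delta^\beta P^{l-1}f|^2\Big)^{1/2}\ \ (\beta>0),\qquad \tilde g_\beta f=\Big(\sum_{l\ge1}l^{2\beta}|\nabla\Delta^\beta P^{l-1}f|^2\Big)^{1/2}\ \ (\beta>-\tfrac12).$$
We use two one-step conditions and the gradient estimate:

- **(LB)** $\mu_{xx}\ge\varepsilon_0m(x)$ for some $\varepsilon_0>0$ and all $x$.
- **(LDV)** $\sum_{y\sim x}m(y)\le Cm(x)$ for all $x$.
- **(GG$_q$)** $\|\nabla P^lf\|_q\le Cl^{-1/2}\|f\|_q$ for all $l\ge1$.

Volume doubling (DV) implies (LDV). The latter also holds on every graph of bounded degree with $m\simeq1$.

### Previous results

The main theorem of Feneuil [F] assumes (LB), (DV) and the on-diagonal heat kernel bound (DUE). It states that:

- all $g_\beta$ and $\tilde g_\beta$ are of weak type $(1,1)$;
- $g_\beta$ is bounded on $L^p$ for $1<p<\infty$, and $\tilde g_\beta$ for $1<p\le2$;
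- if the $L^2$ Poincaré inequality and (GG$_q$) also hold, $\tilde g_\beta$ is bounded for $2<p<q$;
- the reverse inequalities hold in the dual ranges.

The strong bounds for $g_\beta$ are known under (LB) alone [LX, AL]. Vertical bounds for $1<p\le2$ are known under local assumptions [Du, F, CCH]. Two parts of the theorem have remained tied to geometry.

*The range $p>2$.* The general results I know require either doubling and heat kernel bounds [ACDH, BR, F], or pointwise domination such as $|\nabla e^{-t\Delta}f|^2\le Ce^{-t\Delta}|\nabla f|^2$ [CD, CDLY]. On manifolds, Cometx and Ouhabaz [CO] showed that the vertical functional is bounded exactly when $\{\sqrt t\,\nabla e^{-t\Delta}\}$ is $R$-bounded. They record as open whether uniform boundedness suffices.

*The endpoint.* Following [OSS], the Riesz transform was shown to be of weak type $(1,1)$ on all complete manifolds [CJLL] and on loopless graphs satisfying (LDV) [W]. Li, Li and Li [LLL] proved the same for the *Poisson* square function on all complete manifolds. Their proof uses the weak type of the Poisson maximal function. The analogous maximal inequality for $P^l$ is false for general reversible Markov operators [O].

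### New results

**Theorem 1.** *Assume (LB) and (LDV), and let $\beta>-1/2$.*

*(a) Suppose (GG$_q$) holds for some $2<q\le\infty$. Then for $f\in L^2\cap L^p$,*
$$\|\tilde g_\beta f\|_p\le C\|f\|_p\quad(1<p<q),\qquad \|f\|_p\le C\|\tilde g_\beta f\|_p\quad(q'<p<\infty).$$
*If $m(\Gamma)<\infty$, the second inequality is for $f$ of mean zero.*

*(b) If $\tilde g_\beta$ is bounded on $L^p$, where $2<p<\infty$, then (GG$_p$) holds.*

So $\tilde g_\beta$ and the gradient estimate have the same critical exponent. This answers the graph version of the question in [CO], except at the critical exponent itself. The new content is (a) for $p>2$, together with its dual. Part (b) is the analogue of a known fact on manifolds [CD, CO].

**Theorem 2.** *Under (LB) alone, $g_\beta$ is of weak type $(1,1)$ for $0<\beta<1/2$. Under (LB) and (LDV), $\tilde g_\beta$ is of weak type $(1,1)$ for $-1/2<\beta<0$.*

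**Theorem 3.** *There are positive weights on the nearest-neighbour edges and loops of $\mathbb Z^2$, with $m\equiv1$ and $\mu_{xx}\ge1/2$, such that no $g_\beta$ with $\beta\ge1/2$ and no $\tilde g_\beta$ with $\beta\ge0$ is of weak type $(1,1)$.*

This graph satisfies (LB) and (DV). Hence both ranges in Theorem 2 are optimal, and outside them (DUE) cannot be dropped from Feneuil's theorem.

## 2. Preliminaries

We assume (LB) throughout, so the spectrum of $P$ on $L^2$ lies in $[-1+2\varepsilon_0,1]$. It suffices to treat real functions.

Give each oriented edge $(x,y)$, $x\neq y$, the measure $\nu(x,y)=m(x)$, and put
$$Df(x,y)=(P(x,y)/2)^{1/2}\,(f(y)-f(x)).$$
Then $\nabla f(x)^2=\sum_y|Df(x,y)|^2$ and $D^*D=\Delta$. Under (LDV), neighbours have comparable mass and degrees are bounded. So $D$ is bounded on each $L^p$ and $\|Df\|_p\simeq\|\nabla f\|_p$, also for $\ell^2$-valued $f$. As usual, $D\Delta^\beta$ means $\mathcal R\Delta^{\beta+1/2}$, where $D=\mathcal R\Delta^{1/2}$ is the polar decomposition.

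For $t>0$ let
$$R_t=(I+t\Delta)^{-1}=\frac1{1+t}\sum_{l\ge0}\Big(\frac t{1+t}\Big)^lP^l,\qquad T_t=\sqrt t\,DR_t. \tag{1}$$
The $R_t$ are symmetric Markov operators, $\|T_t\|_{2\to2}\le1$, and
$$R_t=\tfrac stR_s+(1-\tfrac st)R_sR_t\qquad(0<s\le t).\tag{2}$$

Besides standard interpolation theorems, we use the following known facts.

- **(K1)** Hopf's inequality: $Mf=\sup_N\frac1N\sum_{l=0}^{N-1}P^l|f|$ satisfies $m\{Mf>\lambda\}\le\|f\|_1/\lambda$. By Abel summation, $|R_tf|\le Mf$.
- **(K2)** For $1<p<\infty$ we have $\|\Delta P^n\|_{p\to p}\lesssim1/n$ [Bl], and every $g_\beta$ is bounded on $L^p$ ([LX, AL]; see also [F2, Theorem 3.8]).
- **(K3)** Under (LDV), $\tilde g_0$ is bounded on $L^p$ for $1<p\le2$ (the second theorem of [F]).
- **(K4)** A bounded linear map from $L^p$ to a scalar or Hilbert-valued $L^p$ space, $p<\infty$, has a bounded $\ell^2$-valued extension (Marcinkiewicz–Zygmund).

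For $\sigma>0$ write $(1-z)^{-\sigma}=\sum_k a_k^\sigma z^k$, so that $a^\sigma_k\simeq(k+1)^{\sigma-1}$. For $b>0$ the spectral theorem gives $\|\Delta^bP^{n-1}\|_{2\to2}\lesssim n^{-b}$ and the norm-convergent expansion
$$\Delta^bP^{l-1}=\sum_{n\ge l}a^\sigma_{n-l}\,\Delta^{b+\sigma}P^{n-1}.\tag{3}$$
The kernel $K(l,n)=l^{b-1/2}(n-l+1)^{\sigma-1}n^{1/2-b-\sigma}1_{n\ge l}$ satisfies
$$\sum_nK(l,n)n^{-1/2}\lesssim l^{-1/2},\qquad\sum_lK(l,n)l^{-1/2}\lesssim n^{-1/2}.\tag{4}$$
By Schur's test it is bounded on $\ell^2$. Using (3) with $b=\beta$, or applying $\mathcal R$ to (3) with $b=\beta+\frac12$, we get the pointwise bounds
$$g_\beta f\lesssim g_{\beta+\sigma}f,\qquad\tilde g_\beta f\lesssim\tilde g_{\beta+\sigma}f.\tag{5}$$

## 3. Proof of Theorem 1

In §§3.1–3.3 we assume (LDV) and (GG$_q$). Since (GG$_2$) holds, interpolation lets us take $q<\infty$. By (1),
$$\sup_{t>0}\|T_t\|_{q\to q}<\infty.\tag{6}$$
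The goal is to upgrade (6) to an $\ell^2$-valued estimate. The key is Proposition 5, which replaces the local $L^2$–$L^q$ smoothing usually supplied by heat kernel bounds. Fix $r=3/2$.

### 3.1. Regularity of a power of the resolvent

**Lemma 4.** *There is $\alpha\in(0,\frac12)$ such that, uniformly in $t>0$ and in finitely supported $f\ge0$,*
$$\big\|(I+t\Delta)^{1/2+\alpha}(R_tf)^{r/2}\big\|_2\lesssim\|f\|_r^{r/2}.$$

*Proof.* Normalize $\|f\|_r=1$. Put $S=I+t\Delta$, $u=R_tf>0$, $v=u^{r/2}$ and $W=Sv/v$. Then $\|v\|_2\le1$ and $W\le1+t$. Since $t\Delta u=f-u$,
$$W(x)=1-\frac r2+\frac r2\,\frac{f(x)}{u(x)}+t\sum_yP(x,y)\,\psi\Big(\frac{u(y)}{u(x)}\Big),\qquad \psi(z)=1-z^{r/2}-\frac r2(1-z).$$
For $z\geq 0$ we have $0\le\psi(z)\lesssim\omega(z-1)$, where $\omega(s)=\min(s^2,|s|)$. In particular $W>0$.

Summing the elementary inequality
$$(v(x)-v(y))\Big(\frac{h(x)^2}{v(x)}-\frac{h(y)^2}{v(y)}\Big)\le(h(x)-h(y))^2$$
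against $\mu_{xy}$ gives the classical ground state inequality
$$\int Wh^2\,dm\le\|S^{1/2}h\|_2^2.\tag{7}$$
It holds for finitely supported $h$, and then for $h\in L^2$ by density.

We claim that for some $\epsilon\in(0,1)$,
$$\int_{\{W\ge\Lambda\}}Wv^2\,dm\lesssim\Lambda^{-\epsilon}\qquad(\Lambda\ge16).\tag{8}$$
Let $L=\Lambda^{(q-2)/(2q-2)}\le\Lambda^{1/2}$. For $\sigma\in2^{\mathbb Z}$ put
$$U_\sigma=\{\sigma\le u<2\sigma\},\qquad f_1=f1_{\{f\le L\sigma\}},\qquad f_2=f-f_1,\qquad u_i=R_tf_i.$$
Since $\omega(s+s')\le4\omega(s)+4\omega(s')$, on $U_\sigma$ we have $W\le1+L+X+Y$, where
$$X=\frac{Ct(\nabla u_1)^2}{\sigma^2},\qquad Y(x)=\frac{f_2(x)}\sigma+Ct\sum_yP(x,y)\,\omega\Big(\frac{u_2(y)-u_2(x)}\sigma\Big).$$
By (6), $\int X^{q/2}dm\lesssim\sigma^{-q}\|f_1\|_q^q$.

To estimate $Y$, test $Su_2=f_2$ against $\bar u=\min(u_2,3\sigma)$. This gives
$$\frac t2\sum_{x,y}\mu_{xy}(u_2(y)-u_2(x))(\bar u(y)-\bar u(x))\le3\sigma\|f_2\|_1.$$
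Every summand is nonnegative. If $x\in U_\sigma$, then $u_2(x)\le2\sigma$, so the product of the two differences is at least $\sigma^2\omega((u_2(y)-u_2(x))/\sigma)$. Hence $\int_{U_\sigma}Y\,dm\lesssim\sigma^{-1}\|f_2\|_1$.

As $1+L\le\Lambda/2$, on $U_\sigma\cap\{W\ge\Lambda\}$ we have $W\le4\max(X,Y)$. Therefore $W\lesssim\Lambda^{1-q/2}X^{q/2}+Y$ there. The left side of (8) is thus at most a constant times
$$\sum_{\sigma\in 2^{\mathbb Z}}\Big(\Lambda^{1-q/2}\sigma^{r-q}\int_{\{f\le L\sigma\}}f^q\,dm+\sigma^{r-1}\int_{\{f>L\sigma\}}f\,dm\Big)\lesssim\Lambda^{1-q/2}L^{q-r}+L^{1-r}=2L^{1-r}.$$
This proves (8).

Now write $Sv=Wv=\sum_{n\ge3}h_n$, where $h_3=Wv1_{\{W<16\}}$ and $h_n=Wv1_{\{2^n\le W<2^{n+1}\}}$ for $n\ge4$. By (8), $\|h_n\|_2\lesssim2^{n(1-\epsilon)/2}$. By Cauchy–Schwarz, (7) and (8), $\|S^{-1/2}h_n\|_2\lesssim2^{-n\epsilon/2}$. With $\alpha=\epsilon/4$, the spectral theorem gives
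$$\|S^{\alpha-1/2}h_n\|_2\le\|S^{-1/2}h_n\|_2^{1-2\alpha}\|h_n\|_2^{2\alpha}\lesssim2^{-n\epsilon/4}.$$
Summing over $n$ proves the lemma. ∎

### 3.2. Sets of small density

Put $\kappa=\alpha/2$.

**Proposition 5.** *Let $A\subset\Gamma$ satisfy $R_s1_A\le\delta$ everywhere, and let $E$ be a set of edges with both ends in $A$. Then for $t\ge s$,*
$$\|1_ET_t\|_{2\to2}\lesssim\delta^{1/2-1/q}+(s/t)^\kappa.$$

*Proof.* Set
$$N(t)=\|1_ET_t\|_{2\to2},\qquad N^*(t)=\sup_{0<t'\le t}(t'/t)^\kappa N(t')\le1.$$
Fix $t\ge s$. By (2), $R_t1_A\le\delta$. Take $f,u,v,S$ as in Lemma 4, with $\|f\|_r=1$. The formula
$$S^{-1/2-\alpha}=c_\alpha\int_0^\infty\lambda^{-1/2-\alpha}(1+\lambda)^{-1}R_{t/(1+\lambda)}\,d\lambda$$
and Lemma 4 give
$$\sqrt t\,\|1_EDv\|_2\lesssim\int_0^\infty\lambda^{-1/2-\alpha}(1+\lambda)^{-1/2}N\Big(\frac t{1+\lambda}\Big)d\lambda\lesssim N^*(t).$$
By the mean value theorem, $|Du(x,y)|\lesssim\max(u(x),u(y))^{1-r/2}|Dv(x,y)|$. By (LDV) and Jensen's inequality,
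$$\int_E\max(u(x),u(y))^r\,d\nu\lesssim\int_Au^r\,dm\le\int f^r\,R_t1_A\,dm\le\delta.$$
Hölder's inequality now gives $\|1_ET_tf\|_r\lesssim N^*(t)\delta^{1/r-1/2}$. By linearity and density,
$$\|1_ET_t\|_{r\to r}\lesssim N^*(t)\,\delta^{1/r-1/2}.$$

Interpolate this with (6). If $\frac12=\frac\theta r+\frac{1-\theta}q$, then $\theta(\frac1r-\frac12)=(1-\theta)(\frac12-\frac1q)$. With $\eta=\delta^{1/2-1/q}$ we obtain
$$N(t)\le CN^*(t)^\theta\eta^{1-\theta}\le\tfrac12N^*(t)+C'\eta\qquad(t\ge s).$$
Apply this at each $t'\in[s,t]$, using $(t'/t)^\kappa N^*(t')\le N^*(t)$. For $t'<s$ use $N(t')\le1$. The result is
$$N^*(t)\le(s/t)^\kappa+\tfrac12N^*(t)+C'\eta,$$
which proves the proposition. ∎

### 3.3. The vector-valued estimate

**Proposition 6.** *For $1<p<q$ and functions $f_j:\Gamma\to\ell^2$,*
$$\Big\|\Big(\sum_{j\ge0}|T_{2^j}f_j|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_{j\ge0}|f_j|^2\Big)^{1/2}\Big\|_p.$$

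*Proof.* For $p\le2$ we argue as in [CO]. By (1) and Cauchy–Schwarz, $|T_tf|^2\le\sum_{l\geq0}|DP^lf|^2$, so (K3) and (K4) apply.

Let $p>2$. Write $G$ and $F$ for the square functions on the left and right. We may assume that only finitely many $f_j$ are nonzero and that they have finite support. Suppose first that $F\le1$. We claim that for every finite edge set $E$ and every integer $n\ge1$,
$$\int_EG^2d\nu\lesssim n^2\nu(E)^{1-2/q}\|F\|_q^2+2^{-n(1-2/q)}\|F\|_2^2+\nu(E).\tag{9}$$

*Step 1: stopping times.* Let $A$ be the set of ends of edges of $E$, so that $m(A)\lesssim\nu(E)$. Put $\phi_j=R_{2^j}1_A$. For $x\in A$ and $0\le k\le n$ define
$$\tau_k(x)=\inf\{j\ge0:\phi_j(x)\le2^{-k}\}\in[0,\infty].$$
For $e=(x,y)\in E$ put $\tau_k(e)=\max(\tau_k(x),\tau_k(y))$. Then $0=\tau_0(e)\le\dots\le\tau_n(e)$.

Let $J=\lceil n/\kappa\rceil\ge2n$. Call $(e,j)$ *exceptional* if $|j-\tau_k(e)|\le J$ for some $k$. Each $e$ belongs to $O(n^2)$ exceptional pairs. By Hölder's inequality, (6) and (K4), these pairs contribute to the left side of (9) at most
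$$C(n^2\nu(E))^{1-2/q}\Big(\sum_j\|f_j\|_q^q\Big)^{2/q}\lesssim n^2\nu(E)^{1-2/q}\|F\|_q^2.$$
For every other pair $(e,j)$, the edge $e$ lies in one of the sets
$$E_{k,j}=\{e\in E:\tau_k(e)+J<j<\tau_{k+1}(e)-J\}\quad(k<n),\qquad E_{n,j}=\{e\in E:\tau_n(e)+J<j\}.$$

*Step 2: small density.* Suppose $E_{k,j}\ne\emptyset$. Both ends of each of its edges lie in $A'=\{x\in A:\tau_k(x)\le j-J\}$. Let $s=2^{j-J}$ and $h=R_s1_{A'}$.

Off $A'$ we have $h=\frac s{1+s}Ph$, so $h$ attains its supremum at a point $x$ of the finite set $A'$. With $s'=2^{\tau_k(x)}\le s$, identity (2) gives
$$h(x)\le\tfrac{s'}s2^{-k}+(1-\tfrac{s'}s)h(x).$$
Hence $h\le2^{-k}$ everywhere. Since $2^{-J\kappa}\le2^{-n}$, Proposition 5 yields
$$\|1_{E_{k,j}}T_{2^j}\|_{2\to2}^2\lesssim2^{-k(1-2/q)}.\tag{10}$$
For $k=n$, summing over $j$ gives the second term of (9).

*Step 3: the near part.* For $k<n$ let $\Omega_k=\{M1_A>2^{-k-2}\}$. By (K1), $m(\Omega_k)\lesssim2^k\nu(E)$. By (10) and Hölder's inequality,
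$$\sum_j\int_{E_{k,j}}|T_{2^j}(f_j1_{\Omega_k})|^2d\nu\lesssim2^{-k(1-2/q)}\int_{\Omega_k}F^2dm\lesssim\nu(E)^{1-2/q}\|F\|_q^2.$$
The sum over $k<n$ is bounded by the first term of (9).

*Step 4: the far part.* Fix $k<n$ and $j$. Put
$$u=R_{2^j}(f_j1_{\Gamma\setminus\Omega_k}),\qquad\chi=\min\{1,(2^{k+2}\phi_{j+J}-1)_+\}.$$
Then $|u|\le1$, and $\chi$ vanishes off $\Omega_k$. Testing the equation for $u$ against $\chi^2u$ gives $\langle Du,D(\chi^2u)\rangle\le0$. The identity
$$(u_x-u_y)\cdot(\chi_x^2u_x-\chi_y^2u_y)=|\chi_xu_x-\chi_yu_y|^2-(\chi_x-\chi_y)^2\,u_x\cdot u_y$$
then gives the Caccioppoli inequality $\|D(\chi u)\|_2\le\|D\chi\|_2$.

If $e\in E_{k,j}$, then $\tau_{k+1}(e)>j+J$. So at one end of $e$ we have $\phi_{j+J}>2^{-k-1}$, and hence $\chi=1$. It follows that $|Du|\le|D(\chi u)|+|D\chi|$ on $E_{k,j}$. Therefore
$$\int_{E_{k,j}}2^j|Du|^2d\nu\le4\cdot2^j\|D\chi\|_2^2\lesssim4^k2^{-J}\|T_{2^{j+J}}1_A\|_2^2.$$
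By the spectral theorem, $\sum_i\|T_{2^i}1_A\|_2^2\lesssim m(A)$. The sum over $j$ and $k<n$ is thus $O(4^n2^{-J}m(A))=O(\nu(E))$. This proves (9).

*Step 5: conclusion.* For large $\lambda$, apply (9) to a finite set $E\subset\{G>\lambda\}$ with $n=\lceil q\log_2\lambda\rceil$. The last term is absorbed by the left side, and $\|F\|_q^q\le\|F\|_2^2$. We get
$$\nu\{G>\lambda\}\lesssim\lambda^{-q}(\log\lambda)^q\|F\|_2^2.$$
Together with $\|G\|_2\le\|F\|_2$, this gives $\|G\|_p^p\lesssim\|F\|_2^2$ for $2<p<q$.

By homogeneity, $\|G\|_p\lesssim\|F\|_\infty\,m(\operatorname{supp}F)^{1/p}$ in general. Splitting according to the dyadic level sets of $F$ shows that $(f_j)\mapsto(T_{2^j}f_j)$ maps the Lorentz space $L^{p,1}(\ell^2)$ to $L^p(\ell^2)$ for every $2<p<q$. Real interpolation completes the proof. ∎

### 3.4. End of the proof

*Part (a).* By (5), it suffices to prove the upper bound for $\beta>0$. For $2^j\le l<2^{j+1}$ write
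$$l^\beta D\Delta^\beta P^{l-1}f=T_{2^j}h_l,\qquad h_l=l^\beta2^{-j/2}(I+2^j\Delta)\Delta^\beta P^{l-1}f.$$
Then $(\sum_l|h_l|^2)^{1/2}\lesssim g_\beta f+g_{\beta+1}f$. The upper bound follows from Proposition 6, with $f_j=(h_l)_{2^j\le l<2^{j+1}}$, and (K2).

For the lower bound put $A_l=D\Delta^\beta P^{l-1}$. If $f\perp\ker\Delta$ and $h$ is finitely supported, the spectral theorem gives
$$\langle f,h\rangle=\sum_{l\ge1}a_{l-1}^{2\beta+1}\big\langle A_lf,\,A_l(I+P)^{2\beta+1}h\big\rangle.$$
The Taylor coefficients of $(1+z)^{2\beta+1}$ are absolutely summable, so $(I+P)^{2\beta+1}$ is bounded on $L^{p'}$. Since $a_{l-1}^{2\beta+1}\simeq l^{2\beta}$, the upper bound on $L^{p'}$ gives $|\langle f,h\rangle|\lesssim\|\tilde g_\beta f\|_p\|h\|_{p'}$.

*Part (b).* Since $A_l-A_{l+1}=A_l\Delta$, we have $|A_nh|\le\sum_{l=n}^{2n-1}\big(n^{-1}|A_lh|+|A_l\Delta h|\big)$. By Cauchy–Schwarz and the hypothesis,
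$$\|A_nh\|_p\lesssim n^{-\beta-1/2}(\|h\|_p+n\|\Delta h\|_p).$$
Take $h=\Delta P^nf$ or $h=\Delta P^{n+1}f$ and use (K2). With $\sigma=\beta+1$, this gives $\|D\Delta^\sigma P^n\|_{p\to p}\lesssim n^{-\sigma-1/2}$ for all $n\ge1$. By (3),
$$\|DP^l\|_{p\to p}\lesssim\sum_{k\ge0}(k+1)^{\sigma-1}(l+k)^{-\sigma-1/2}\lesssim l^{-1/2}.\qquad∎$$

## 4. Proof of Theorem 2

By sublinearity we may assume $0\le f\in L^1\cap L^2$. By homogeneity it suffices to bound the functional by a constant off a set of measure $O(\|f\|_1)$. Put $u_l=P^{l-1}f$.

We use energy estimates for truncations, a classical device (compare [St, LLL]). Since $\sup_lu_l(x)$ cannot be controlled, we show instead that $u_l(x)$ is large only at very few times.

For a sequence $z$ and a set $B$ of positive integers, define
$$Q_\gamma(z)=\sum_{l,k\ge1}l^{2\gamma-1}k^{-1-2\gamma}|z_{l+k}-z_l|^2,\qquad d(B)=\sup_{N\geq1}\frac{\#(B\cap[1,N])}N.$$

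**Lemma 7.** *Let $\sigma>0$, $w_l=\min(u_l,\sigma)$ and $0<\gamma<1/2$. Then*
$$\sum_l\|\nabla w_l\|_2^2+\int Q_\gamma(w)\,dm\lesssim\sigma\|f\|_1.$$

*Proof.* We have $Pw_l\le w_{l+1}$. So $H=w_{l+k}-P^kw_l$ satisfies $0\le H\le\sigma$, and
$$\|H\|_1=\|w_{l+k}\|_1-\|w_l\|_1,\qquad \|w_{l+k}\|_2^2\le\|P^kw_l\|_2^2+2\sigma\|H\|_1.$$
Put $\mathcal E_l=\|w_l\|_2^2-3\sigma\|w_l\|_1\in[-3\sigma\|f\|_1,0]$. It follows that
$$\mathcal E_l-\mathcal E_{l+k}\ge\langle(I-P^{2k})w_l,w_l\rangle+\|H\|_2^2.$$
Thus the numbers $e_i=\mathcal E_i-\mathcal E_{i+1}$ are nonnegative and $\sum_i e_i\le3\sigma\|f\|_1$.

On the spectrum of $P$ we have $(1-z^k)^2\le2(1-z^k)\lesssim1-z^{2k}$, uniformly in $k$. Hence
$$\|\nabla w_l\|_2^2\lesssim e_l,\qquad\|w_{l+k}-w_l\|_2^2\lesssim\sum_{l\le i<l+k}e_i.$$
Finally, because $0<2\gamma<1$,
$$\int Q_\gamma(w)\,dm\lesssim\sum_ie_i\sum_{l\le i}l^{2\gamma-1}(i-l+1)^{-2\gamma}\lesssim\sum_ie_i.\qquad∎$$

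**Lemma 8.** *Let $0<b<\gamma<1/2$. If $z$ is supported in a set $B$ with $d(B)\le\rho\le1/5$, then*
$$\sum_l\frac{|z_l|^2}l\lesssim\rho^{2\gamma}Q_\gamma(z),\qquad Q_b(z)\lesssim\rho^{2(\gamma-b)}Q_\gamma(z).$$

*Proof.* If $l\in B$, then $\rho l\ge1$, so $k_0=\lceil4\rho l\rceil\le5\rho l\le l$. At most $2\rho l\le k_0/2$ of the numbers $l+1,\dots,l+k_0$ lie in $B$. Thus
$$\sum_kk^{-1-2\gamma}|z_{l+k}-z_l|^2\ge\tfrac12k_0^{-2\gamma}|z_l|^2,$$
which gives the first bound.

In $Q_b(z)$, the terms with $k\le\rho l$ sum to at most $\rho^{2(\gamma-b)}Q_\gamma(z)$. For each $n$, the weights $l^{2b-1}k^{-1-2b}$ of the pairs with $k>\rho l$ and $n\in\{l,l+k\}$ sum to $O(\rho^{-2b}/n)$. So the remaining terms are $O(\rho^{-2b}\sum_n|z_n|^2/n)$, and the first bound applies. ∎

**The good set.** Fix $0<b_1<b_2<\gamma<1/2$, to be chosen below. Let $w^j_l=\min(u_l,2^j)$. Call $x$ *good* if $Mf(x)\le1$ and, at $x$,
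$$\sum_l(\nabla w_l^j)^2+Q_{b_1}(w^j)+Q_{b_2}(w^j)+Q_\gamma(w^j)\le2^{3j/2}\qquad\text{for all }j\ge0.$$
By (K1), Lemma 7 and Chebyshev's inequality, the other points have total measure $O(\|f\|_1)$.

Fix a good $x$ and put $\rho_j=d(\{l:u_l(x)>2^j\})$. Since $Mf(x)\le 1$, we have $\rho_j\le2^{-j}$. Decompose
$$u=w^3+\sum_{j\ge3}z^j,\qquad z^j=w^{j+1}-w^j=(w^{j+1}-2^j)_+.\tag{11}$$
The sequence $z^j(x)$ vanishes where $u\le2^j$ and equals $2^j$ where $u>2^{j+1}$. Also $Q_\gamma(z^j)\le Q_\gamma(w^{j+1})$. Lemma 8 therefore gives
$$4^j\rho_{j+1}\le\sum_l\frac{|z^j_l(x)|^2}l\lesssim\rho_j^{2\gamma}\,2^{3j/2}\qquad(j\ge3).$$
Put $\theta=1/(2-4\gamma)$ and $y_j=2^{j\theta}\rho_j$. Then $y_{j+1}\le Cy_j^{2\gamma}$. Since $2\gamma<1$, the $y_j$ are bounded, uniformly in $x$. That is,
$$\rho_j\lesssim2^{-j\theta}.\tag{12}$$
Note that $\theta\to\infty$ as $\gamma\uparrow1/2$.

**The horizontal functional.** Let $0<\beta<1/2$ and choose $b_1<\beta<b_2$. The binomial series gives $\Delta^\beta u_l=\sum_{k\ge1}c_k(u_l-u_{l+k})$ with $0<c_k\lesssim k^{-1-\beta}$. Cauchy–Schwarz, applied separately to $k>l$ and $k\le l$, gives
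$$(g_\beta f)^2\lesssim Q_{b_1}(u)+Q_{b_2}(u).$$
At a good point, (11), (12) and Lemma 8 give
$$Q_{b_i}(u)^{1/2}\lesssim1+\sum_{j\geq 3}2^{-j\theta(\gamma-b_i)}2^{3j/4}.$$
The series converges if $\gamma$ is close enough to $1/2$. This proves the first assertion.

**The vertical functional.** Let $\beta=-\sigma$ with $0<\sigma<1/2$; here $b_1,b_2$ are arbitrary. By (3) with $b=\frac12-\sigma$,
$$l^\beta|D\Delta^\beta u_l|\lesssim\sum_nK(l,n)|Du_n|,\qquad K(l,n)=l^{-\sigma}(n-l+1)^{\sigma-1}1_{n\ge l}.$$
If $d(B)=\rho$, then
$$\sum_{n\in B}K(l,n)n^{-1/2}\lesssim\rho^\sigma l^{-1/2}.$$
Indeed, the at most $2\rho l$ terms with $n\le2l$ contribute $O(\rho^\sigma l^{-1/2})$. For $i\ge1$, those with $2^il<n\le2^{i+1}l$ contribute $O(\rho\,2^{i(\sigma-1/2)}l^{-1/2})$. With the second bound in (4), Schur's test gives $\|K1_B\|_{\ell^2\to\ell^2}\lesssim\rho^{\sigma/2}$.

Suppose that $x$ and all its neighbours are good. By (LDV), this excludes a set of measure $O(\|f\|_1)$. For $y\sim x$, the sequence $(Dz^j_n(x,y))_n$ has $\ell^2$ norm $O(2^{3j/4})$. By (12) at $x$ and at $y$, its support $B$ satisfies $d(B)\lesssim2^{-j\theta}$. Since degrees are bounded, (11) gives
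$$\tilde g_\beta f(x)\lesssim1+\sum_{j\geq 3}2^{-j\theta\sigma/2}2^{3j/4}.$$
Again the series converges for $\gamma$ close to $1/2$. ∎

## 5. Proof of Theorem 3

We use parts of the graph of small measure to release mass at prescribed times. The idea of delayed release comes from Ornstein's counterexample [O]; see also Tao [T].

By (5), it suffices to treat $g_{1/2}$ and $\tilde g_0$. With $u_l=P^{l-1}f$, we have the pointwise bound
$$Q_{1/2}(u)\lesssim(g_{1/2}f)^2.$$
To see this, write $u_l-u_{l+k}=\sum_ic_{k,i}\Delta^{1/2}u_{l+i}$, where $\sum_ic_{k,i}z^i=(1-z^k)(1-z)^{-1/2}$ has absolutely summable coefficients. Then apply Plancherel's theorem in $l$, and use $\sum_kk^{-2}|1-z^k|^2\lesssim|1-z|$ for $|z|=1$.

It is therefore enough to find weights such that, for every $\Theta\in\mathbb N$, some finitely supported $f\ne0$ satisfies
$$\min\{(\tilde g_0f)^2,\ Q_{1/2}(u)\}>\Theta\quad\text{at no fewer than }\|f\|_1/3\text{ vertices.}\tag{13}$$

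### Step 1: release times on a path

Let $\mathcal I=\{0,\dots,N-1\}$ and $\mathcal Lv(x)=\sum_{y\in \mathcal I,\,|y-x|=1}(v(x)-v(y))$. For $\varphi:\mathcal I\to\{1,2,\dots\}$ put
$$U(t)=\sum_{y\in \mathcal I}1_{\{t>\varphi(y)\}}\,e^{-(t-\varphi(y))\mathcal L}1_{\{y\}}.$$
Each $U(\cdot,x)$ has a unit jump at $\varphi(x)$, so
$$\int_0^\infty\!\!\int_0^\infty s^{-2}|U(t+s,x)-U(t,x)|^2\,ds\,dt=\infty.\tag{14}$$
We claim that $N$ and $\varphi$ can be chosen so that
$$\int_0^\infty|U(t,x)-U(t,x-1)|^2dt>2\Theta\quad\text{for at least }N/3\text{ points }x\ge1.\tag{15}$$

Let $b$ be a large multiple of $10$, and put
$$\ell_k=b^k,\quad N=\ell_{n+1},\quad s_k(x)=(-1)^{\lfloor x/\ell_k\rfloor},\quad\varphi=1+\sum_{k=1}^n\ell_k^2\,\frac{1-s_k}2.$$
The difference in (15) decays exponentially in $t$. Its Fourier transform at $\tau>0$ is $V(x)-V(x-1)$, where $V=(i\tau+\mathcal L)^{-1}h$ and $h=e^{-i\tau\varphi}$.

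Extend $h$ to $\mathbb Z$ by reflection about $-\frac12$ and $N-\frac12$. The resolvent kernel on $\mathbb Z$ is $z^{|x-y|}/(z^{-1}-z)$, where $z+z^{-1}=2+i\tau$ and $|z|<1$. Hence
$$V(x)-V(x-1)=\frac z{1+z}\,\Sigma(h),\qquad\Sigma(h)=\sum_{j\ge0}z^j\big(h(x+j)-h(x-1-j)\big).$$

For $1\le k\le n$, call $x$ *$k$-good* if the fractional parts satisfy $\{x/\ell_k\}\notin[0.4,0.6)$ and $\{x/\ell_{k+1}\}\in[0.1,0.9)$. At least half the points of $\mathcal I$ are $k$-good. Fix such an $x$, write $\ell=\ell_k$, and let $\tau\in[\ell^{-2},2\ell^{-2}]$.

Since $-\log z=\sqrt{i\tau}\,(1+O(\tau))$, we have $|1-z|\simeq-\log|z|\simeq1/\ell$, with absolute constants. Let $a=x\bmod\ell$, so that $|\ell-2a|\ge\ell/5$. Summing geometric series gives
$$|\Sigma(s_k)|=\frac{2|z^a-z^{\ell-a}|}{|1-z|\,|1+z^\ell|}\ge\frac{\big||z|^a-|z|^{\ell-a}\big|}{|1-z|}\gtrsim\ell.$$

On the block of length $\ell_{k+1}$ containing $x$, the $s_{k'}$ with $k'>k$ are constant. The terms with $k'<k$ contribute $O(b^{-2})$ to $\tau\varphi$. So on this block
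$$h=c_0+c_1s_k+O(b^{-2}),\qquad|c_0|\le1,\quad|c_1|=\sin(\tau\ell^2/2)\ge\sin\tfrac12.$$
Points outside the block enter $\Sigma$ only for $j\ge b\ell/10$. Since $\Sigma(1)=0$,
$$\Sigma(h)=c_1\Sigma(s_k)+O\big(\ell(b^{-2}+e^{-cb})\big).$$
Fix $b$ large. Then $|V(x)-V(x-1)|\gtrsim\ell_k$ for all $\tau\in[\ell_k^{-2},2\ell_k^{-2}]$.

These intervals are disjoint. By Plancherel's theorem, the integral in (15) is at least a constant times the number of $k$ for which $x$ is $k$-good. That number is at most $n$ and has mean at least $n/2$, so it is at least $n/4$ for at least $N/3$ points. Taking $n$ large proves (15).

### Step 2: realization in $\mathbb Z^2$

We assign weights in $[0,1/8]$ to nearest-neighbour edges, allowing zero for now. We always set $\mu_{xx}=1-\sum_{y\ne x}\mu_{xy}\ge1/2$, so that $m\equiv1$.

Take large integers $\varrho,H$ and a small $\epsilon>0$, and put $J=\varrho\max\varphi$. Cut the columns above $\mathcal I$, all in the same way, into consecutive segments $\Lambda_{x,0},\dots,\Lambda_{x,J}$ with $\#\Lambda_{x,j}=H^{J-j}$. Assign the weight

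- $1/8$ to each edge inside a segment;
- $\epsilon\varrho H^{J-j}$ to the edge joining $\Lambda_{x,j}$ to $\Lambda_{x,j-1}$;
- $\epsilon$ to each horizontal edge between $\Lambda_{x-1,0}$ and $\Lambda_{x,0}$;
- $0$ to all other edges.

Let $f=\sum_{x\in \mathcal I}H^{\varrho\varphi(x)}1_{\Lambda_{x,\varrho\varphi(x)}}$, so that $\|f\|_1=NH^J$. We take three successive limits.

*First, $\epsilon\to0$.* On this finite rectangle, $\Delta=A+\epsilon B$ with $A,B$ symmetric. The kernel of $A$ consists of the functions constant on each segment; let $\Pi$ be the orthogonal projection onto it. Put
$$c(t)=e^{-t\Pi B\Pi}f,\qquad c_\epsilon(t)=c(t)-\epsilon A^{-1}(I-\Pi)Bc(t).$$
Then $Pc_\epsilon(t)=c_\epsilon(t+\epsilon)+O(\epsilon^2)$. As $P$ is a contraction, $P^{\lfloor t/\epsilon\rfloor}f\to c(t)$.

Write $H^jy_j(t,x)$ for the value of $c(t)$ on $\Lambda_{x,j}$. The equation for $c$ reads
$$y_j'=\Phi_{j+1}-\Phi_j,\qquad y_j(0,x)=1_{\{j=\varrho\varphi(x)\}},$$
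where $\Phi_0=\mathcal Ly_0$, $\Phi_j=\varrho(y_j-y_{j-1}/H)$ for $1\le j\le J$, and $\Phi_{J+1}=0$.

*Second, $H\to\infty$.* The size of this linear system does not depend on $H$, so its solutions converge. In the limit, $y_0'+\mathcal Ly_0=\varrho y_1$, and $\varrho y_1(\cdot,x)$ is the gamma density with mean $\varphi(x)$ and variance $\varphi(x)/\varrho$.

*Third, $\varrho\to\infty$.* By Duhamel's formula, $y_0(t)\to U(t)$ for every $t\notin\varphi(\mathcal I)$.

Let $x$ be as in (15), let $\xi\in\Lambda_{x,0}$, and let $\xi'$ be its left neighbour. Then
$$\tilde g_0f(\xi)^2\ge\frac12\int_0^\infty\big|P^{\lfloor t/\epsilon\rfloor}f(\xi)-P^{\lfloor t/\epsilon\rfloor}f(\xi')\big|^2dt.$$
Similarly, $Q_{1/2}(u)(\xi)$ is the Riemann sum of mesh $\epsilon$ for the integral in (14), with $P^{\lfloor t/\epsilon\rfloor}f(\xi)$ in place of $U(t,x)$. Apply Fatou's lemma in each of the three limits. Choosing $\varrho$ large, then $H$ large, then $\epsilon$ small, both quantities exceed $\Theta$ at all such $\xi$. There are at least $NH^J/3$ of these vertices, which gives (13).

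### Step 3: one connected graph

The finitely many strict inequalities in (13) already hold for finite partial sums of the two series. These partial sums depend only on the weights in a finite box, and do so continuously. We may therefore replace the zero weights in that box by small positive ones.

Place translates of the boxes for $\Theta=1,2,\dots$ far apart in $\mathbb Z^2$, and give every remaining edge the weight $1/8$. The resulting graph satisfies (13) for every $\Theta$. ∎

**Remark.** We do not decide whether (GG$_q$) implies that $\tilde g_\beta$ is bounded on $L^q$ itself, and we make no claim about the Riesz transform for $p>2$.

## References

- [AL] C. Arhancet, C. Le Merdy, *Dilation of Ritt operators on $L^p$-spaces*, arXiv:1106.1513.
- [ACDH] P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, *Riesz transform on manifolds and heat kernel regularity*, Ann. Sci. École Norm. Sup. 37 (2004).
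- [BR] N. Badr, E. Russ, *Interpolation of Sobolev spaces, Littlewood–Paley inequalities and Riesz transforms on graphs*, Publ. Mat. 53 (2009).
- [Bl] S. Blunck, *Analyticity and discrete maximal regularity on $L_p$-spaces*, J. Funct. Anal. 183 (2001).
- [CCH] L. Chen, T. Coulhon, B. Hua, *Riesz transforms for bounded Laplacians on graphs*, arXiv:1708.05476.
- [CDLY] P. Chen, X. T. Duong, J. Li, L. Yan, *Riesz transforms on complete Riemannian manifolds for $p>2$*, arXiv:2611.35488.
- [CJLL] R. Chen, R. Jiang, B. Li, H.-Q. Li, *The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds*, arXiv:2609.23503.
- [CO] T. Cometx, E. M. Ouhabaz, *Littlewood–Paley–Stein functionals: an $R$-boundedness approach*, arXiv:2007.00284.
- [CD] T. Coulhon, X. T. Duong, *Riesz transform and related inequalities on noncompact Riemannian manifolds*, Comm. Pure Appl. Math. 56 (2003).
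- [Du] N. Dungey, *A Littlewood–Paley–Stein estimate on graphs and groups*, Studia Math. 189 (2008).
- [F] J. Feneuil, *Littlewood–Paley functionals on graphs*, arXiv:1404.1353.
- [F2] J. Feneuil, *Reverse inequalities for super-Riesz transforms on graphs with a slow diffusion*, arXiv:2606.05475.
- [LX] C. Le Merdy, Q. Xu, *Maximal theorems and square functions for analytic operators on $L^p$-spaces*, arXiv:1011.1360.
- [LLL] Bo Li, Ji Li, Jinxia Li, *A geometry-independent endpoint estimate for the Littlewood–Paley $g$-function generated by the Poisson semigroup*, arXiv:2610.21847.
- [O] D. Ornstein, *On the pointwise behavior of iterates of a self-adjoint operator*, J. Math. Mech. 18 (1968).
- [OSS] Y. Ouyang, D. Spector, C. B. Stockdale, *A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.
- [St] E. M. Stein, *Topics in harmonic analysis related to the Littlewood–Paley theory*, Princeton University Press, 1970.
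- [T] T. Tao, *Failure of the $L^1$ pointwise and maximal ergodic theorems for the free group*, Forum Math. Sigma 3 (2015).
- [W] Z. Wang, *Endpoint Riesz transforms on normalized graphs*, arXiv:2609.28531.
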